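\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\jac}{\mathsf j}
\newcommand{\tA}{\widetilde A}

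\begin{document}
\title{Reflection Hopf algebras and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act on an Artin--Schelter regular algebra
with regular invariant ring and normal Jacobian. If the algebra is PI or has PI
reductions, we show that there is a complex reflection group $W$ such that
$H\cong\Bbbk W$ as algebras and the action has the degrees and fake degrees of $W$.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A finite subgroup $W\subset GL(\fh)$ has a polynomial ring of invariants exactly
when it is generated by pseudo-reflections, and these groups were listed by Shephard and
Todd \cite{ST}. In this case the symmetric algebra of $\fh^*$ is the tensor product
of its invariant ring with the coinvariant algebra $\cH_W$, which is a graded copy of the
regular representation. Noncommutative invariant theory replaces the polynomial ring by
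an Artin--Schelter (AS) regular algebra and the group by a Hopf algebra. One
would like to know what becomes of the Shephard--Todd list.

In this introduction $\Bbbk$ is algebraically closed of characteristic zero.

\begin{definition}\cite[Definition 3.2]{KKZ}
Let $A$ be a noetherian AS regular domain generated in degree one. A semisimple Hopf
algebra $H$ acts on $A$ as a \emph{reflection Hopf algebra} if the action is homogeneous
and inner faithful and $A^H$ is AS regular.
\end{definition}

Many examples are known. They include the mystic reflection groups \cite{KKZ2},
whose group algebras are isomorphic to those of classical reflection groups \cite{BB},
and the families in \cite{FKMW}. They also include the duals $\Bbbk^G$ of the dual reflection groups of
Kirkman, Kuzmanovich and Zhang \cite{KKZ}. For these, examples were constructed in \cite{GKMV,Cr}, and
dimension three was settled in \cite{BR}. Our purpose is to attach a group from the
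Shephard--Todd list to a reflection Hopf algebra, with no assumption on the form of
$H$ or on the relations and Hilbert series of $A$.

Two notions enter the statement. The top degree component of $A/A(A^H)_{\geq1}$ is
one-dimensional, so it affords a character of $H$. The corresponding isotypic component of $A$
has the form $\jac A^H=A^H\jac$. The element $\jac$ is the \emph{Jacobian} of Kirkman and Zhang
\cite{KZ}. For $H=\Bbbk^G$ it is the element $f_m$ of \cite{KKZ}, which is always normal
\cite[Theorem 0.5]{KKZ}.

\begin{definition}\label{def:red}
We say that $A$ \emph{has PI reductions} if $A=A_\cO\otimes_\cO\Bbbk$, where
$\cO\subset\Bbbk$ is a finitely generated subring, $A_\cO$ is a finitely generated graded
$\cO$-algebra with projective components, and $A_\cO\otimes_\cO\overline{\mathbb F}_p$ is a
noetherian PI AS regular algebra for a Zariski dense set of closed points of
$\operatorname{Spec}\cO$.
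\end{definition}

This holds for skew polynomial rings, for regular algebras of dimension three \cite{ATV}, for
Sklyanin algebras \cite{TV}, and for homogenized enveloping and Weyl algebras.
Here is the main result.

\begin{theorem}\label{thm:main}
Let $H$ act on $A$ as a reflection Hopf algebra. Assume that $A$ is PI or has PI reductions,
and that $\jac$ is normal. Then there is a finite group $W\subset GL(\fh)$ generated by
pseudo-reflections, with degrees $d_1,\dots,d_r$, such that the following hold.
\begin{enumerate}
\item There is an isomorphism of augmented algebras $H\cong\Bbbk W$.
\item Along this isomorphism, $A\cong\cH_W\otimes A^H$ as graded $(H,A^H)$-bimodules.
Thus the degrees of the free generators of each module of covariants are given by a fake
degree of $W$.
\item The Hilbert series satisfy
$H_A(t)/H_{A^H}(t)=\prod_{i=1}^r(1+t+\dots+t^{d_i-1})$. Moreover $\dim H=d_1\cdots d_r$, and
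$\deg\jac$ is the number of pseudo-reflections in $W$.
\end{enumerate}
\end{theorem}

Part (3) may be compared with \cite[Theorem 0.3(5)]{KKZ}, which says for $H=\Bbbk^G$ that
this quotient is a product of cyclotomic polynomials.

The isomorphism in part (1) need not respect coproducts, and $W$ need not act on $A$ by
algebra automorphisms. The next theorem shows that it does act on a twisted form of $A$,
which is a quiver algebra.

\begin{theorem}\label{thm:twist}
In Theorem \ref{thm:main}, suppose that $A$ is PI. Then there are a finite set $J$ and a tensor
functor $F$ from $H$-modules to $\Bbbk^J$-bimodules such that $W$ is a group of tensor automorphisms of $F$.
Let $\tA=F(A)$, and let $W=\prod_{c=1}^mW_c$ be the decomposition into irreducible reflection
groups $W_c\subset GL(\fh_c)$.
\begin{enumerate}
\item $\tA^W=\Bbbk^J\otimes A^H$.
\item Each $\fh_c^*$ embeds equivariantly in $\tA_1$ and generates a commutative subalgebra.
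The equations of the reflecting hyperplanes are regular normal elements of $\tA$.
\item Multiplication gives a bijection
$\cH_{W_1}\otimes\dots\otimes\cH_{W_m}\otimes\tA^W\to\tA$, where $\cH_{W_c}$ is lifted to a
graded submodule of the symmetric algebra of $\fh_c^*$.
\end{enumerate}
\end{theorem}

The Shephard--Todd list now restricts $H$ itself.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, the dimensions of the simple $H$-modules
are the character degrees of a complex reflection group. A nontrivial simple module occurs
at most once in $A_1$. If $\dim H$ is odd, then $H=\Bbbk^G$ for a finite group $G$.
\end{corollary}

Question 0.7 of \cite{KKZ} asks whether the covariant ring $A^{cov\,H}=A/((A^H)_{\geq1})$ is a
complete intersection of GK type, that is, whether its Ext-algebra has finite
GK-dimension \cite{KKZ4}.

\begin{theorem}\label{thm:cov}
\begin{enumerate}
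\item Under the hypotheses of Theorem \ref{thm:main}, if $\dim A^{cov\,H}=\dim H$, then
$A^{cov\,H}$ is a complete intersection of GK type.
\item The condition on the dimension cannot be dropped, even for $H=\Bbbk S_3$.
In particular, the question has a negative answer for general $H$.
\end{enumerate}
\end{theorem}

We have not removed the two extra hypotheses of Theorem \ref{thm:main}. Normality of $\jac$ is a
real restriction. It fails for the Kac--Paljutkin algebra acting on $\Bbbk_{-i}[u,v]$
(see \cite{KZ}), although the conclusion holds in that example.

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold for every reflection Hopf algebra?
\end{question}

Several tools come from earlier work. Lemma \ref{lem:rigid} is a form of Ocneanu rigidity
\cite{ENO}, and the use of such finiteness for Hopf actions is due to Etingof and Walton
\cite{EW}. Full centers are due to Davydov \cite{Da}. Reduction modulo $p$ was applied to Hopf
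actions in \cite{CEW}. The simplicity statement in Proposition \ref{prop:K}(1) amounts to the
primeness theorem of Li and Zhu \cite{LZ}; we obtain it again while constructing $F$.

Section 1 collects background. In Section 2 we construct $F$ from the generic point of $A$.
In Section 3 we attach an inertia automorphism to each component of the Jacobian.
Section 4 shows that these automorphisms are reflections. Theorems \ref{thm:main} and
\ref{thm:twist} and Corollary \ref{cor} are proved in Section 5, and Theorem \ref{thm:cov}
in Section 6.

\section{Preliminaries}

We allow positive characteristic, in order to reduce modulo $p$ later. The following is in
force until Proposition \ref{prop:PI} has been proved.

\begin{hypothesis}\label{hyp}
$H$ and $H^*$ are semisimple Hopf algebras of dimension $N$ with $S^2=\mathrm{id}$, over an
algebraically closed field $\Bbbk$ of characteristic zero or greater than $N^2$. The algebra $A$ is
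noetherian, PI, AS regular and generated by $V=A_1$. The action of $H$ is homogeneous and inner
faithful, $B=A^H$ is AS regular, and $\jac$ is normal.
\end{hypothesis}

Let $\cC$ be the category of finite dimensional $H$-modules. Functors on $\cC$ are extended to
all $H$-modules by direct sums. A module is \emph{trivial} if $H$ acts by the counit. By inner
faithfulness, every simple module is a summand of a tensor power of $V$. Let $e\in H$ be the
normalized integral, and write $A_Y$ for the isotypic component of a simple module $Y$. We use the following
facts.
\begin{enumerate}
\item[(F1)] $A$ is a domain, a maximal order in its quotient division ring $Q$, and a finite
module over its center, which is a normal noetherian domain \cite{SZ}.
\item[(F2)] On either side, $A$ is finitely generated and free over $B$, and $\Hom_B(A,B)$
is free of rank one over $A$. See \cite[Lemmas 3.3, 3.4 and (E3.4.1)]{KKZ}; the proofs
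do not use the characteristic. Hence each $A_Y$ is free over $B$ on both sides. Also, a finitely
generated graded $A$-module $M$ that is free over $B$ is free over $A$, because
$\Ext^i_A(M,A)\cong\Ext^i_B(M,B)=0$ for $i>0$.
\item[(F3)] If an $H$-module algebra $R$ is noetherian and has no nonzero nilpotent
$H$-stable ideal, then $R\#H$ is semiprime \cite{SV}. Apply this to $H$ and then to $H^*$, and use
$(R\#H)\#H^*\cong M_N(R)$. It follows that the radical of an artinian $H$-module algebra is $H$-stable.
\end{enumerate}

\subsection*{\'Etale algebras}
Yetter--Drinfeld (YD) modules are left $H$-modules with a compatible right coaction
$l\mapsto l_0\otimes l_1$; we omit summation signs. They are the modules over the Drinfeld
double $D$, which is semisimple and involutory of dimension $N^2$. A YD algebra $L$ is
\emph{commutative} if $ll'=l'_0(l'_1\cdot l)$. For such an $L$ and an $H$-module $Y$, the module
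$F_L(Y)=L\otimes Y$ is an $L$-bimodule with $yl=l_0\otimes l_1\cdot y$. If $R$ is an $H$-module
algebra, then $L\otimes R$ is an algebra by the same rule.

We call $L$ \emph{\'etale} if it is commutative and semisimple, $\dim L\leq N^2$, and
$L^D=\Bbbk$. Then the $L$-modules in $\cC$ form a multi-fusion category $\cC_L$ under $\otimes_L$,
and $F_L$ is a tensor functor; see \cite[Section 3]{DMNO}. The \emph{blocks} of $L$ are the
primitive idempotents of $L^H$. Any two blocks $o,o'$ satisfy $oF_L(Y)o'\neq0$ for some $Y$.
Otherwise a proper sum of blocks would commute with every $F_L(Y)$, and so would lie in $L^D$.

A homomorphism $a:L\to K$ of \'etale algebras is injective. It gives a tensor functor
$F_a=K\otimes_L-$ with $F_aF_L=F_K$. If $1_v$ is a block of $K$ with $a(o)1_v=1_v$, then
$X\mapsto F_a(X)1_v$ is faithful on $\cC_Lo$, because $o$ is a summand of $X^*\otimes_L X$ for
$X\ne0$. The same holds on the left.

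\subsection*{Full centers}
For an $H$-module algebra $R$, let $\cZ(R)$ be the centralizer of $R$ in $R\#H$, with the
opposite multiplication. It is a commutative YD algebra, with action $h\cdot z=h_2zS(h_1)$
and with the coaction of $R\#H$. Its $H$-invariants form the center of $R\#H$, and
$\cZ(R)^D=Z(R)\cap R^H$. It acts on the right of every left $R\#H$-module.

Put $\pi(z)=z(1)\in R$. Then $z\otimes x\mapsto\pi(z)x$ is a map of $H$-module algebras
$\cZ(R)\otimes R\to R$, and $z=\pi(z_0)\#z_1$. Conversely, a map of $H$-module algebras
$\psi:L\otimes R\to R$ that is the identity on $R$ gives a map of YD algebras $L\to\cZ(R)$,
namely $l\mapsto\psi(l_0)\#l_1$. These are direct computations; see \cite{Da}.

\begin{lemma}\label{lem:rigid}
Let $E$ be a semisimple $H$-module algebra with no nontrivial $H$-stable ideals. Assume that $E$ is
finite dimensional over the field $\kappa=Z(E)\cap E^H$, and let $\Omega$ be a separable closure of
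$\kappa$.
\begin{enumerate}
\item Every artinian $H$-stable subalgebra of $\cZ(E)$ is semisimple.
\item $\cZ(E)\otimes_\kappa\Omega\cong K\otimes\Omega$ for an \'etale algebra $K$ over $\Bbbk$.
\item The Galois group of $\Omega/\kappa$ preserves $K$ and acts on it through a finite group
$\Gamma$. The subalgebra $K^\Gamma$ of $\cZ(E)$ contains all central idempotents of $E\#H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The radical $\mathfrak n$ of such a subalgebra is $H$-stable by (F3). In $E\#H$ we have
$hz=(h_2\cdot z)h_1$ for $z\in\cZ(E)$. So $\mathfrak n(E\#H)$ is a nilpotent right ideal of the semisimple
ring $E\#H$, and $\mathfrak n=0$.

(2) Put $\cZ=\cZ(E)$. The ring $\cZ\#D$ is semisimple, and its module $\cZ$ has endomorphism ring
$\kappa$. Hence $\cZ$ is simple and $(\dim_\kappa\cZ)^2\leq N^2\dim_\kappa\cZ$. The trace form of
the regular representation of $\cZ$ is $D$-invariant, since $D$ is involutory. Its radical is
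therefore a $D$-stable ideal. This ideal does not contain $1$, by the bound on the dimension, so the form is
nondegenerate.

Dual bases give a $D$-invariant separability element $\sum u_i\otimes u^i$. A $D$-linear
Hochschild $2$-cocycle $f$ is then the coboundary of the $D$-linear map
$x\mapsto\sum u_if(u^i,x)$. Likewise a $D$-linear derivation is inner by an element of $\kappa$,
hence zero.

Over an algebraic closure of $\kappa$, the $D$-module $\cZ$ is obtained from a $D$-module $M$ over
$\Bbbk$. Consider the $\Bbbk$-scheme of associative $D$-linear products on $M$. The statement about
cocycles shows that the $\Aut_D(M)$-orbit of the product of $\cZ$ is open. So this orbit contains a
$\Bbbk$-point $K$. The statement about derivations shows that $\Aut(K)$ is finite and reduced. Hence
the isomorphism between $K$ and $\cZ$ is defined over $\Omega$.

(3) If $\gamma$ is a Galois automorphism, its action on $\cZ\otimes_\kappa\Omega$ differs from its
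action on $K\otimes\Omega$ by an element of $\Aut(K)(\Omega)=\Aut(K)(\Bbbk)$. So it preserves $K$, and
$K^\Gamma=K\cap\cZ$. Finally, the idempotents of the commutative algebra $K^H\otimes\Omega$ lie in
$K^H$.
\end{proof}

\section{The functor $F$}

Put $Z=Z(A)\cap B$. The algebra $\cZ(A)$ is finite over $Z(A)$, hence noetherian. By
\cite[Theorem 4.4.2]{Mo}, it is finite over its ring of $D$-invariants $Z$, and $Z$ is noetherian.
Thus $A$ is finite over $Z$. The field of fractions of $Z$ is $\kappa=Z(Q)\cap Q^H$, and
$Z=Z(A)\cap\kappa$ is normal. As a maximal order, $A$ is a reflexive $Z$-module, and so are its
summands.

A finitely generated $Z$-module is \emph{small} if its support has codimension at least
two. We will repeatedly use the following fact: an inclusion of a reflexive module in a torsion-free module, with small cokernel, is an
equality.

Let $K$, $\Gamma$ and $\Omega$ be given by Lemma \ref{lem:rigid} for $E=Q$. Write
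$1_v$, $v\in J$, for the blocks of $K$, and put $F=F_K$.

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item $K^\Gamma=\Bbbk$ and $Q\#H$ is simple. Hence $A$ has rank $N$ over $B$, and every simple
$H$-module occurs in $A$.
\item The map $K\otimes K\to\prod_{\gamma\in\Gamma}K$, $x\otimes y\mapsto(x\gamma(y))_\gamma$,
is bijective. The group $\Gamma$ is transitive on $J$. Every $\Gamma$-stable subobject of $F(Y)$
is $F(Y')$ for a submodule $Y'\subset Y$.
\item $\cC_K$ is equivalent to the category of finite dimensional $\Bbbk^J$-bimodules. After this
identification, $\dim F(Y)1_v=\dim1_vF(Y)=\dim Y$ for all $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The algebra $\pi(K^\Gamma)$ is a finite dimensional domain, so it is $\Bbbk$. Hence each
$z=\pi(z_0)\#z_1$ in $K^\Gamma$ lies in $H$. Since $z$ commutes with $Q$, it acts on $Q\otimes Y$ as
$1\otimes z$, and so on all tensor powers of $Q$ as the scalar $\varepsilon(z)$. By inner faithfulness,
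$z\in\Bbbk$.

By Lemma \ref{lem:rigid}(3), $Q\#H$ is simple. It therefore equals
$\End(Q_{Q^H})$, which gives the remaining claims.

(2) Since $K$ is commutative, the maps $x\otimes y\mapsto x\gamma(y)$ are homomorphisms of YD algebras
from the braided tensor product $K\otimes K$ onto $K$. Their kernels are distinct maximal YD
ideals. So the displayed map is onto by the Chinese remainder theorem.

Thus $K$ is a
$\Gamma$-Galois extension of $K^\Gamma=\Bbbk$. The map is therefore bijective, and every $K\#\Gamma$-module
$M$ equals $K\otimes M^\Gamma$ \cite[Section 8.3]{Mo}. Transitivity follows from $K^\Gamma=\Bbbk$.

(3) The ring $(Q\#H)\otimes_\kappa\Omega$ is a product of matrix algebras over $\Omega$, indexed by $J$.
They have equal size by (1). Let $\mathcal M$ be its category of finite dimensional modules. Then $\cC_K$ acts on
$\mathcal M$ by $M\mapsto M\otimes_KX$, and $F(Y)$ acts by $M\mapsto M\otimes Y$.

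Evaluating on the
regular module identifies the natural transformations from $-\otimes Y$ to the identity with
\[
\Hom_H(Y,\cZ(Q))\otimes_\kappa\Omega=\Hom_{\cC_K}(F(Y),K)\otimes\Omega .
\]
Every object of $\cC_K$ is a summand of some $F(Y)$. By duality, $\cC_K\otimes\Omega$ is therefore a full
subcategory of the category of linear endofunctors of $\mathcal M$. So each $1_u\cC_K1_v$ has at most one
simple object, and this object is invertible. There is one, since any two blocks are linked. This
gives the equivalence.

If $M_v$ is the simple module at $v$, then $M_v\otimes Y$ has length
$\dim1_vF(Y)$, and also length $\dim Y$. The other equality follows by taking duals.
\end{proof}

From now on $\tA=F(A)$ is regarded as a graded algebra with $\tA_0=\Bbbk^J$. It is generated over $\Bbbk^J$ by
$\tA_1=F(V)$. Each of $\tA1_v$ and $1_v\tA$ has Hilbert series $H_A(t)$ and is reflexive over the
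central subring $Z$.

Applying $F$ to an equivariant minimal resolution of $\Bbbk$ shows that $\tA$
has finite global dimension. So a finitely generated graded $\tA$-module $M$ has Hilbert series
$q_M(t)H_A(t)$ with $q_M\in\mathbb Z[t^{\pm1}]$. The integer $q_M(1)\geq0$ vanishes exactly when $M$
is torsion over $Z$. In that case $c(M)=-q'_M(1)$ is a nonnegative integer, additive in $M$, which vanishes
exactly when $M$ is small. The same remarks apply to $A$-modules.

\section{Inertia along the Jacobian}

Normality of $\jac$ enters through the following lemma and the next.

\begin{lemma}\label{lem:jac}
We have $(\jac^{-1}A)^H=B$, and $\jac\in AeA$ in $A\#H$.
\end{lemma}

\begin{proof}
The right $A$-module $\Hom(A_B,B)$ is generated by its element $\partial$ of lowest degree. This
functional sends $\jac b$ to $b$ and kills the other isotypic components. So it is the operator
$e\jac^{-1}$, which gives the first claim. Since $A_B$ is free, the identity operator lies in
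$A\partial A=Ae\jac^{-1}A=AeA\jac^{-1}$. The second claim follows, because $Q\#H$ acts faithfully on $Q$.
\end{proof}

Let $\fz$ be a height one prime of $Z$, and let a hat denote localization and completion at $\fz$.
Then $\hat A$ is a product of maximal orders over complete discrete valuation rings. Its radical
$\fr$ is invertible \cite{Re}, and $H$-stable by (F3). Put
\[
E_i=\fr^i/\fr^{i+1},\qquad E=E_0,\qquad \mathbb E=\bigoplus_{i\in\mathbb Z}E_i .
\]
Thus $\mathbb E$ is a strongly graded $H$-module algebra.

Central idempotents of $E$ lift uniquely to
$\hat A$, and $\hat Z$ is local. So $E$ has no nontrivial $H$-stable ideals. It follows that
$\jac\hat A=\fr^{d-1}$ for some $d\geq1$. We call $\fz$ \emph{ramified} if $d\geq2$. There are
finitely many ramified primes, and they are graded. Fix one of them.

Since $\mathbb E$ is strongly graded, there is a unique automorphism $\tau$ of $\cZ(E)$ such that
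$nz=\tau(z)n$ in $\mathbb E\#H$ for all $n\in E_1$. Uniqueness shows that $\tau$ respects the YD structure.
Let $\epsilon_0$ be the central idempotent that generates the same ideal of $E\#H$ as $e$, and put
$\epsilon_i=\tau^i(\epsilon_0)$. Then $\epsilon_i$ is the smallest central idempotent acting as the
identity on $E_i$.

\begin{lemma}\label{lem:cycle}
The idempotents $\epsilon_0,\dots,\epsilon_{d-1}$ are orthogonal with sum $1$, and
$\epsilon_d=\epsilon_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:jac}, $E_{-i}^H=0$ for $0<i<d$. So $\epsilon_{-i}\epsilon_0=0$, which gives
orthogonality.

Suppose that $\epsilon=1-\sum_{i=0}^{d-1}\epsilon_{-i}$ is nonzero. Let $P$ be the
projective $\hat A\#H$-module with top $(E\#H)\epsilon$. The layer $\fr^iP/\fr^{i+1}P$ is nonzero and
supported on $\tau^i(\epsilon)$, which is orthogonal to $\epsilon_0$ for $0\leq i<d$. So $e$ kills
$P/\fr^dP$. By Lemma \ref{lem:jac}, so does $\jac$. This is impossible, since
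$\jac\hat A=\fr^{d-1}$.

Hence the sum is $1$. Applying $\tau$ gives $\epsilon_d=\epsilon_0$.
\end{proof}

In particular $d\leq N^2$, so $\Bbbk$ contains a primitive $d$th root of unity $\zeta$. Put
$s=\sum_{i=0}^{d-1}\zeta^i\epsilon_i$. This element acts on $E_i$ by $\zeta^i$, and
$\tau(s)=\zeta^{-1}s$.

By Lemma \ref{lem:rigid}, the YD subalgebra $C$ generated by $s$ is finite
dimensional over $\Bbbk$, and $L=C^\tau$ is \'etale. The $\zeta^{-1}$-eigenspace of $\tau$ on $C$ is the YD
submodule $sL$. Therefore
\[
\sigma(x)=s^{-1}xs\qquad(x\in L\otimes Y\subset C\otimes Y)
\]
defines a tensor automorphism $\sigma$ of $F_L$. Let $I$ be the kernel of
$\pi:L\otimes A\to E$.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The ideal $I$ is graded, and $\pi$ is injective on $L$.
\item The map $\pi$ lifts to a map of $H$-module algebras $\hat\pi:L\otimes\hat A\to\hat A$ that is the identity on
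$\hat A$. It induces isomorphisms $\hat I^i/\hat I^{i+1}\cong E_i$, and $\sigma$ acts on
these by $\zeta^i$. In particular $\sigma\neq1$, and $(1-\sigma)(L\otimes A)\subset I$.
\item There is a homomorphism of \'etale algebras $L\to K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The grading gives an action of $\Bbbk^\times$ on $\cZ(E)$ by YD automorphisms. It fixes the
finitely many central idempotents of $E\#H$, so it fixes $C$ pointwise. Hence $I$ is graded.

The kernel
of $\pi|_L$ is generated by an idempotent $o\in L^H$ with $o\epsilon_0=0$. Applying $\tau$ and Lemma
\ref{lem:cycle} gives $o=0$.

(2) Since $L$ centralizes $\mathbb E$ in $\mathbb E\#H$, the map $\pi$ extends to a graded
homomorphism $L\otimes\mathbb E\to\mathbb E$. The separability element of $L$ commutes with $E$, and
averaging with it shows that $L\otimes E$ is semisimple. So in degree zero the kernel is generated by a central
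idempotent $1-\eta$ of $L\otimes E$. By strong grading, $1-\eta$ generates the whole kernel on either side. Hence
$\eta$ is central in $L\otimes\mathbb E$.

An idempotent lift $\hat\eta\in L\otimes\hat A$ is then
central. The map $\hat A\to\hat\eta(L\otimes\hat A)$ is bijective, as one sees on associated graded
rings. Projection onto this factor gives $\hat\pi$. Its kernel is $\bigcap_i\hat I^i$, which is
$H$-stable.

For $n\in E_i$ we have $\pi\sigma(n)=\pi(s_0)(s_1\cdot n)=\zeta^in$. This gives the
statements about $\sigma$.

(3) The map $\hat\pi$ gives a homomorphism of YD algebras $L\to\cZ(\hat A)$. The algebra
$\cZ(\hat A)$ embeds in $K\otimes\Omega'$ for a field $\Omega'$ containing $\hat Z$ and $\Omega$.
So the $\Bbbk$-scheme of homomorphisms $L\to K$ is nonempty, and has a $\Bbbk$-point.
\end{proof}

A \emph{place} is a pair consisting of a ramified prime $\fz$ and a block $o$ of its algebra $L$.
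We say that $Y\in\cC$ is \emph{unramified} at this place if $\sigma=1$ on $F_L(Y)o$.

The map $L\to\cZ(\hat A)$ lifts $o$ to a central idempotent $\hat o$ of $\hat A\#H$. The projective
module $\hat o(\hat A\otimes Y)$ has top $E\otimes_LF_L(Y)o$, on which $s$ acts by $1\otimes\sigma$.
So $Y$ is unramified at $o$ if and only if this top is supported on $\epsilon_0$. Equivalently,
$\hat o(\hat A\otimes Y)$ is a summand of a sum of copies of $\hat A$. At a prime that is not ramified,
$\hat Ae\hat A=\hat A\#H$, and every $\hat A\otimes Y$ is such a summand.

\begin{lemma}\label{lem:gate}
Suppose that at every place at least one of $Y$ and $V$ is unramified. Then $Y$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $Y$ is simple and nontrivial. Write homomorphisms of left $A\#H$-modules on the right, so that
$\End(A)=B$. Consider the composition map
\[
\Hom(A\otimes Y,A)\otimes_B\Hom(A,A\otimes V)\longrightarrow\Hom(A\otimes Y,A\otimes V).
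\]
By the preceding discussion, it is bijective after completion at every height one prime of $Z$.
Both factors on the left are free over $B$, so the source is reflexive over $Z$. Hence the map is bijective.

Every homomorphism $A\otimes Y\to A$ has image in $A_{\geq1}$, so it factors through the multiplication map $A\otimes V\to A$.
By the bijection above, it lies in $\Hom(A\otimes Y,A)B_{\geq1}$. Nakayama's lemma gives
$\Hom_H(Y,A)=0$, contrary to Proposition \ref{prop:K}(1).
\end{proof}

\section{Reflections and roots}

For each ramified prime $\fz$, choose a homomorphism $L\to K$ and let $\cA_\fz$ be its $\Gamma$-orbit.
Let $\cA$ be the disjoint union of these sets. By Proposition \ref{prop:K}(2),
$F(L)=\prod_{a\in\cA_\fz}K$ as algebras. Hence $F(X)=\bigoplus_{a\in\cA_\fz}F_a(X)$ for
$X\in\cC_L$. For $a\in\cA$ put
\[
s_a=F_a(\sigma),\qquad I_a=F_a(I),\qquad \cL_a=(1-s_a)F(V).
\]
Then $s_a\neq1$ is a tensor automorphism of $F$, and $I_a$ is a graded ideal of $\tA$ containing $\cL_a$.
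Since $V$ generates $\cC$, we have $\cL_a\neq0$. Let $W$ be the group generated by the $s_a$.
The group $\Gamma$ normalizes $W$, because $\gamma s_a\gamma^{-1}=s_{\gamma a}$.

Fix $v\in J$. Each $a\in\cA_\fz$ determines the block $o$ with $a(o)1_v=1_v$. Every block arises in this way, by
transitivity of $\Gamma$. The module $Y$ is unramified at $o$ if and only if $s_a=1$ on $F(Y)1_v$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $a\neq b$, then $\tA/(I_a+I_b)$ is small. The modules $\tA1_v/I_a1_v$ are torsion and not small.
\item If $\cL_a1_v\neq0$, then $\cL_a1_v=\Bbbk x$ and $I_a1_v=\tA x\cong\tA1_u(-1)$ for some $x$ and $u$.
Moreover $s_a(x)=\zeta x$, with $\zeta$ depending only on $a$.
\end{enumerate}
The same statements hold with left and right interchanged.
\end{lemma}

\begin{proof}
(1) The module $(L\otimes A)/I$ embeds in $E$, and $A_\fz\to E$ is onto. So
$A\to\prod_\fz(L\otimes A)/I$ has small cokernel. Applying $F$ shows that
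$\tA\to\prod_a\tA/I_a$ has small cokernel. The second claim holds because $\pi(o)\neq0$ for each
block $o$.

(2) Choose $0\neq x\in1_u\cL_a1_v$, and consider right multiplication
$\tA1_u(-1)\to\tA1_v$ by $x$. Its image is nonzero and torsion-free, so has $q(1)\geq1$. Its kernel
therefore has $q(1)=0$, and vanishes. Thus $c(\tA1_v/\tA x)=1$.

By (1),
$c(\tA1_v/I_a1_v)\geq1$. So $I_a1_v/\tA x$ is small, and hence zero, since $\tA x$ is reflexive.
Taking degree one gives $\cL_a1_v=\Bbbk x$. Finally, $x$ generates the nonzero module
$F_a(\hat I/\hat I^2)1_v$, on which $s_a$ acts by $\zeta$.
\end{proof}

In particular, the nonzero lines $\cL_a1_v$ are distinct for distinct $a$, and the map $a\mapsto s_a$ is
injective.

\begin{lemma}\label{lem:conj}
Each $w\in W$ acts on $F(L)=\Bbbk^J\otimes\Bbbk^{\cA_\fz}$ by a permutation $a\mapsto wa$ of
$\cA_\fz$. We have $ws_aw^{-1}=s_{wa}$ and $w\cL_a=\cL_{wa}$.
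\end{lemma}

\begin{proof}
First, a tensor automorphism of $F$ that is trivial on every $1_vF(Y)$, for one $v$, is trivial.
Indeed, given $u$, choose $Y'$ with $1_vF(Y')1_u\neq0$, and use
$1_vF(Y')1_u\otimes1_uF(Y)\subset1_vF(Y'\otimes Y)$.

Now $w$ is an algebra automorphism of $1_vF(L)=\Bbbk^{\cA_\fz}$, so it induces a permutation of $\cA_\fz$.
By naturality, $w$ commutes with $F(\sigma)=\bigoplus_as_a$ on
$1_vF(L\otimes Y)=\bigoplus_a1_vF(Y)$. Hence $ws_aw^{-1}=s_{wa}$ on $1_vF(Y)$, and so everywhere.
Since $a\mapsto s_a$ is injective, the permutation does not depend on $v$.
\end{proof}

So far we know only that each $\cL_a$ is nonzero at some vertex. The next result is the
main use of the regularity of $B$.

\begin{proposition}\label{prop:all}
We have $\cL_a1_v\neq0$ for all $a\in\cA$ and $v\in J$.
\end{proposition}

\begin{proof}
Suppose that $\cL_b1_v=0$ with $b\in\cA_\fz$. Let $o_*$ be the block of $L$ determined by $b$ and $v$.
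Then $V$ is unramified at $o_*$.

\emph{Step 1: $L$ is a trivial $H$-module.}
The space $F(Lo_*)1_v$ has a basis indexed by those $b'\in\cA_\fz$ with $b'(o_*)1_v=1_v$. Each such
$s_{b'}$ is trivial on $F(V)1_v$.

Let $a\in\cA$ satisfy $\cL_a1_v\neq0$. Then $s_{b'}$ fixes the line
$\cL_a1_v$, so $s_{b'}a=a$. Hence $s_a$ and $s_{b'}$ commute, and so $s_ab'=b'$. Thus $s_a$ is trivial on
$F(Lo_*)1_v$. By Lemma \ref{lem:gate}, $Lo_*$ is trivial.

It follows that $W$ fixes $b$, so $s_b$ is central in $W$. By conjugating with $\Gamma$, the same holds
for every element of $\cA_\fz$. So $W$ acts trivially on $F(L)$, and Lemma \ref{lem:gate} applies to $L$.

\emph{Step 2: some ideals of $B$.}
Now $L=\prod_o\Bbbk o$. If $Y$ is simple, then so is $F_L(Y)o\cong Y$. Hence $\sigma$ acts on it
by a scalar, and $F_L(Y)o=o'F_L(Y)$ for a unique block $o'$. The idempotents $f_o=\hat\pi(o)$ lie
in $\hat B$, and $yf_o=f_{o'}y$ for $y\in\hat A_Y$. Put
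\[
M_o=\{y\in A\mid yf_o\in\fr\},\qquad \fp_o=M_o\cap B,\qquad \mathfrak b=\fr\cap\hat B .
\]
Then $M_o$ is an $H$-stable graded left ideal, and $A/M_o$ embeds in $E$. The ideal $\fp_o$ is
reflexive over $Z$. Its completion is $\hat B(1-f_o)+\mathfrak bf_o$ at $\fz$, and it is the unit
ideal at the other height one primes.

By Lemma \ref{lem:cycle}, $E_i^H=0$ for $0<i<d$, while $E_d$ is generated by $E_d^H$ as a left module.
Therefore $\hat A\mathfrak b=\fr^d$. The right ideal $\mathfrak b\hat A$ is contained in $\fr^d$ and has
the same colength, so $\mathfrak b\hat A=\hat A\mathfrak b$. Comparing reflexive modules at height one
primes gives
\begin{equation}\label{eq:link}\tag{E4.3.1}
A_Y\fp_o=\fp_{o'}A_Y .
\end{equation}

We claim that every $\fp_o$ is a free left $B$-module. Choose a block $o$ at which $V$ is ramified. Then $M_o$ contains
a nonzero $x\in V$. As in Lemma \ref{lem:linear}(2), $M_o=Ax$. So $x$ spans an $H$-submodule, and
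$\fp_o=(Ax)^H$ is free of rank one by (F2).

For any other block $o'$, choose a simple $Y$ with
$o'F_L(Y)o\neq0$. As left $B$-modules, the left side of \eqref{eq:link} is free, and the right side is a
nonzero sum of copies of $\fp_{o'}$. This proves the claim.

\emph{Step 3: a character ramified only at $o_*$.}
Take $o=o_*$. If $\sigma\neq1$ on $F_L(Y)o$, then $A_Y\subset M_o$, by Proposition
\ref{prop:local}(2). Suppose that $\sigma=1$ on $F_L(Y)o$, and let $y\in\hat A_Y$ satisfy
$yf_o\in\fr$. Since $\sigma$ fixes $yo$ and acts on $E_i$ by $\zeta^i$, we get
$yf_o\in\fr^d=\hat A\mathfrak b$. So in this case $M_o\cap A_Y=A_Y\fp_o$.

Thus $M_o$ is free over $B$, and hence
over $A$ by (F2). It has rank one, so up to a shift $M_o\cong A\otimes Y_0$ with $\dim Y_0=1$.

At $\fz$, the completion of $M_o$ is $\hat A(1-f_o)\oplus\fr f_o$. Its top is supported on $\epsilon_1$ at the block
$o$, and on $\epsilon_0$ at all other blocks. At the other height one primes, $M_o$ agrees with $A$.
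So $Y_0$ is ramified at $o_*$ and nowhere else. Since $V$ is unramified at $o_*$, this contradicts
Lemma \ref{lem:gate}.
\end{proof}

\section{The reflection group}

\begin{proposition}\label{prop:PI}
Under Hypothesis \ref{hyp}, the group $W$ is finite, of order $N$, and satisfies the conclusions of Theorems
\ref{thm:main} and \ref{thm:twist}.
\end{proposition}

\begin{proof}
\emph{Step 1: invariants.}
The subobject $F(Y)^W$ is $\Gamma$-stable, so it equals $F(Y')$ for some $Y'\subset Y$. By Lemma \ref{lem:gate},
$Y'=Y^H$. In particular $\tA^W=\Bbbk^J\otimes B$.

Similarly $\sum_a\cL_a=F(U)$ for some $U\subset V$.
Each $s_a$ is trivial on $F(U')$, where $U'$ is a complement of $U$ in $V$. So $U'$ is trivial, and
\begin{equation}\label{eq:span}\tag{E5.1.1}
F(V)=\sum_a\cL_a+F(V^H).
\end{equation}

\emph{Step 2: normal elements.}
By Proposition \ref{prop:all} and Lemma \ref{lem:linear}, each $\cL_a1_v$ is a line. Each $1_v\cL_a$
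has dimension at most one, so it is a line too. Hence $\cL_a=x_a\Bbbk^J=\Bbbk^Jx_a$ for an element
$x_a\in\tA_1$, and $I_a=\tA x_a=x_a\tA$. The element $x_a$ is regular. Define an automorphism $\phi_a$ of $\tA$ by
$x_ay=\phi_a(y)x_a$.

Let $b\neq a$. Right multiplication by $x_a$ on $\tA/I_b$ has small cokernel, by Lemma
\ref{lem:linear}(1). By additivity of $c$, its kernel is small. The kernel is then zero, because $I_b$ is reflexive. Since
$\phi_a(x_b)x_a=x_ax_b\in I_b$, we get $\phi_a(\cL_b)=\cL_b$.

By \eqref{eq:span} and the
linking of blocks, the $\phi_a$ generate a group that permutes the $1_v$ transitively.

\emph{Step 3: components.}
Join $a$ and $b$ when $s_a$ and $s_b$ do not commute. For a connected component $c$ of this graph, put
$U_c=\sum_{a\in c}\cL_a$ and $W_c=\langle s_a\mid a\in c\rangle$.

If $a\neq b$ are not joined, then $s_a$
preserves the line $\cL_b1_v$, which differs from $\cL_a1_v$. So $s_a$ fixes that line pointwise. Hence $W_c$ is trivial on
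the other $U_{c'}$. By \eqref{eq:span}, it acts faithfully on $U_c$, and $W=\prod_cW_c$.

If $a$ and $b$ are joined, then $\cL_a1_v$, $\cL_b1_v$ and $\cL_{s_ab}1_v$ are three distinct lines in a
plane. So a linear map of $U_c1_v$ that preserves every line $\cL_a1_v$, $a\in c$, is a scalar.

Fix $v_0\in J$. By Step 2, for each $v$ there is an isomorphism $\theta_v:U_c1_{v_0}\to U_c1_v$ that matches these
lines. It is unique up to a scalar. Put
\[
\fh_c^*=\Big\{\sum_v\theta_v(y)\ \Big|\ y\in U_c1_{v_0}\Big\}\subset\tA_1 .
\]
Then $U_c=\fh_c^*\Bbbk^J$, and we may rescale the $x_a$ with $a\in c$ so that they lie in $\fh_c^*$.

For $a\in c$, the map $\theta_v^{-1}s_a\theta_vs_a^{-1}$ preserves all the lines, by Lemma \ref{lem:conj}. It is the
identity on $\cL_a1_{v_0}$, by Lemma \ref{lem:linear}(2). So it is the identity. Thus $\fh_c^*$ is a faithful
$W_c$-module on which the $s_a$ are pseudo-reflections.

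Uniqueness of the $\theta_v$ also gives a unit $q\in\Bbbk^J$
with $\phi_a(y)=yq$ for all $y\in\fh_c^*$. Taking $y=x_a$ gives $q=1$. So $\fh_c^*$ generates a
commutative algebra $T_c$.

The kernel of the action of $W_c$ on $\cA$ consists of scalars. Their determinants lie in the finite group
generated by the eigenvalues of the $s_a$. So $W_c$ is finite. Its order is invertible in $\Bbbk$, because
each $\cA_\fz$ has $\dim L\leq N^2$ elements. It is irreducible, because $c$ is connected.

\emph{Step 4: freeness.}
Lift $\cH_c=\cH_{W_c}$ to a graded submodule of the symmetric algebra of $\fh_c^*$, with basis $(h_i)$.
We use the classical theory of reflection groups of invertible order \cite[Ch.~V, \S5]{Bo}. The symmetric algebra is
$\cH_c$ tensored with the invariants, and $\cH_c$ is the regular representation. The determinant of the matrix
$(w(h_i))_{w\in W_c,\,i}$ vanishes only on reflecting hyperplanes. Every reflecting hyperplane is conjugate to that of a
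generator. So, up to a nonzero scalar, this determinant is a product of elements $x_a$.

The $x_a$ are normal, and $\tA_1=\fh_c^*\Bbbk^J+\tA_1^{W_c}$ by \eqref{eq:span}. So $T_c\tA^{W_c}$ is a
left ideal containing $1$. Hence $\tA=T_c\tA^{W_c}=\cH_c\tA^{W_c}$.

Suppose that
$\sum h_iy_i=0$ with $y_i\in\tA^{W_c}$. Apply all $w\in W_c$, and multiply on the left by the adjugate matrix, whose entries lie in
the commutative ring $T_c$. We find that a product of elements $x_a$ kills each $y_i$. So $y_i=0$.

Thus $\tA=\cH_c\otimes\tA^{W_c}$. The other factors of $W$ fix $\cH_c$. Taking their invariants in turn
gives
\[
\tA=\cH_1\otimes\dots\otimes\cH_m\otimes\tA^W .
\]
This proves the assertions of Theorem \ref{thm:twist}.

\emph{Step 5: the algebra $H$.}
We have $\tA1_v\cong\cH_W\otimes B$ as graded $(W,B)$-bimodules. Comparing ranks gives $|W|=N$.

By Proposition \ref{prop:K}(3), the linear functor $Y\mapsto F(Y)1_v$ is isomorphic to the forgetful
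functor. So its endomorphism algebra is $H$, and we obtain a homomorphism of augmented algebras $\Bbbk W\to H$.
It is injective because $\cH_W$ is the regular representation, and hence bijective. Under this isomorphism
$A\cong\tA1_v\cong\cH_W\otimes B$. Part (3) of Theorem \ref{thm:main} follows from the Hilbert series of $\cH_W$.
\end{proof}

We now return to characteristic zero and prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:twist}]
If $A$ is PI, then Hypothesis \ref{hyp} holds by the theorems of Larson and Radford, and Proposition
\ref{prop:PI} applies.

Suppose that $A$ has PI reductions. By Chevalley's constructibility theorem, the condition in Definition \ref{def:red} persists when $\cO$ is replaced by
a larger finitely generated subring. So we may assume the following.
\begin{itemize}
\item $(N^2)!$ is invertible in $\cO$, and $A_\cO$ is generated in degree one.
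\item $H$ has a Hopf order acting on $A_\cO$. This order and its dual are products of matrix algebras over $\cO$.
\item $\jac$ generates a direct summand of its component of $A_\cO$, and $\jac V_\cO=V_\cO\jac$.
\item In degrees at most $\deg\jac+1$, the quotients of $A_\cO$ by the left ideal and by the right ideal generated by
$(A_\cO^H)_{\geq1}$ are free over $\cO$.
\end{itemize}
Choose a closed point as in Definition \ref{def:red}, and denote the fibers by $\bar A$ and $\bar H$.
Simple modules of $H$ and $\bar H$ correspond bijectively. The correspondence preserves dimensions, and multiplicities in
each $A_i$ and each $V^{\otimes i}$, since these are ranks of projective $\cO$-modules. So the
action of $\bar H$ is inner faithful, and $\bar B=\bar A^{\bar H}$ has the Hilbert series of $B$.

The module $\bar A/\bar A\bar B_{\geq1}$ vanishes in degree $\deg\jac+1$, hence in all higher degrees. So its Hilbert
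series is $H_A(t)/H_B(t)$, and $\bar A$ is free over $\bar B$. The same holds on the other side.
Therefore $\bar B$ is a noetherian PI algebra of finite global dimension, and so is AS regular \cite{SZ}.
The Jacobian of $\bar A$ is the image of $\jac$, which is normal. Hence Hypothesis \ref{hyp} holds for the fibers.

Proposition \ref{prop:PI} gives a reflection group $W$ over $\overline{\mathbb F}_p$, of order $N$ prime to $p$.
Its reflection representation lifts to $\Bbbk$ with the same Brauer character. The lift is a reflection group with the same
character degrees and fake degrees.

We thus obtain a bijection $Y\mapsto Y'$ from simple $H$-modules to simple
$\Bbbk W$-modules. It preserves dimensions and the trivial module. The graded $B$-modules $\Hom_H(Y,A)$ and
$\Hom_W(Y',\cH_W)\otimes B$ are free with the same Hilbert series, so they are isomorphic. This gives (1) and (2), and (3) follows.
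\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim is Theorem \ref{thm:main}(1). The second holds because the degree one part of $\cH_W$ is the sum of the
pairwise nonisomorphic simple modules $\fh_c^*$. By \cite{ST}, an irreducible reflection group of rank at least two has even
order. So if $\dim H$ is odd, then $W$ is abelian and $H$ is commutative.
\end{proof}

\section{The covariant ring}

\begin{proof}[Proof of Theorem \ref{thm:cov}(1)]
The condition on the dimension says that $AB_{\geq1}$ is a two-sided ideal. This involves only finitely many degrees, so we
may arrange that it holds in the fiber chosen in Section 5. Betti numbers of a finite dimensional
algebra cannot decrease under reduction. So we may assume Hypothesis \ref{hyp}.

Put $R=F(A^{cov\,H})$. By Proposition \ref{prop:PI},
$R=\cH_1\otimes\dots\otimes\cH_m\otimes\Bbbk^J$. The subalgebra $R'$ generated by $\fh_1^*$ is the classical
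coinvariant algebra of $W_1$. This is a commutative complete intersection, with Poincar\'e series
$(1-t)^{-r_1}$, where $r_1=\dim\fh_1$.

The ring $R$ is free as a left $R'$-module, and $\fh_1^*R$ is a two-sided ideal. So the ring
$R/\fh_1^*R=\Bbbk\otimes_{R'}R$ has a free resolution over $R$ whose ranks have generating function
$(1-t)^{-r_1}$. This quotient ring has the same form as $R$, with one factor fewer. By induction and change of
rings, $\Bbbk^J$ has a free resolution over $R$ whose ranks are bounded by the coefficients of $(1-t)^{-r}$.

The functor $F$ takes an equivariant minimal resolution of $\Bbbk$ over $A^{cov\,H}$ to a minimal resolution of $\Bbbk^J$ over $R$.
So the same bound holds for the Betti numbers of $A^{cov\,H}$. Its Ext-algebra therefore has GK-dimension at
most $r$.
\end{proof}

Part (2) of Theorem \ref{thm:cov} is shown by the following example.

\begin{example}
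Let $A=\Bbbk[x,y][z;\delta]$, where $\delta(x)=y^2$ and $\delta(y)=x^2$. This is a noetherian AS regular domain generated in
degree one. It has PI reductions, since $\delta$ is linear over $p$th powers in characteristic $p$.

Let $S_3$ fix $z$ and act on $x,y$ by the transposition and by $\mathrm{diag}(\omega,\omega^2)$, where $\omega$ is a
primitive cube root of unity. This action commutes with $\delta$. The invariant ring
$\Bbbk[xy,x^3+y^3][z;\delta]$ is AS regular, and the Jacobian $x^3-y^3$ is central.

The ideal generated by the invariants of positive degree
contains $z$, $xy$, $[z,x]=y^2$ and $[z,y]=x^2$. So the covariant ring is $\Bbbk[x,y]/(x,y)^2$. Its
Ext-algebra is free on two generators and has exponential growth.
\end{example}

\end{document}
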